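\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Filter}{\textnormal{\textsc{Filter}}}
\newcommand{\Peel}{\textnormal{\textsc{Peel}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Dynamic Constrained Submodular Optimization\\ on a Fixed Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximizing a monotone submodular function under a cardinality constraint $k$ while elements are inserted and deleted. Banihashem et al.\ (ICML'23) and Lattanzi et al.\ (NeurIPS'20, corrected in 2023) proved that a $(\frac12-\epsilon)$-approximate solution can be maintained with polylogarithmic expected amortized query complexity. Both analyses must deal with rebuilds at random times and with sampling that is steered by statistical estimates.

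We give a short, self-contained proof in which neither occurs. Level $\ell$ of our algorithm is rebuilt every $2^\ell$ updates, and its sampling loop is carried out exactly by a random scan and a binary search. The expected approximation factor is $\frac12-\epsilon$. The amortized query complexity is $O(\epsilon^{-2}\log^4(2k)\log(2n))$ in every execution, where $n$ is the largest number of elements present at once.
\end{abstract}

\section{Introduction}
Given a non-negative monotone submodular function $f$ on the subsets of a ground set $V$ and an integer $k\ge1$, we seek a set of at most $k$ elements with the largest value. Many summarization and coverage tasks have this form, and the greedy algorithm solves them within a factor $1-1/e$~\cite{NWF78}. On data that keep changing, however, one cannot afford to rerun it after each change.

\paragraph{Related work.}
For streams without deletions, Badanidiyuru, Mirzasoleiman, Karbasi and Krause~\cite{BMKK14} reach the factor $\frac12-\epsilon$ by guessing the optimum and accepting elements whose marginal gain passes a threshold. Kazemi, Zadimoghaddam and Karbasi~\cite{KZK18} obtain the same factor from a summary that survives a prescribed number of deletions, at a cost that grows with this number.

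\paragraph{Submodular maximization in the dynamic model.}
With unrestricted insertions and deletions, Monemizadeh~\cite{Mon20} achieved the factor $\frac12-\epsilon$ with a query complexity roughly quadratic in $k$, and Lattanzi, Mitrovi\'c, Norouzi-Fard, Tarnawski and Zadimoghaddam~\cite{LMNTZ20} announced a polylogarithmic bound. Banihashem, Biabani, Goudarzi, Hajiaghayi, Jabbarzade and Monemizadeh~\cite{BBGHJM23} found gaps in the latter analysis and proved a polylogarithmic bound for a different algorithm. Lattanzi et al.\ gave their own repair in the second version of~\cite{LMNTZ20}. By a lower bound of Chen and Peng~\cite{CP22}, no constant factor above $\frac12$ is possible at this cost. The proofs of the upper bound are long, which leaves the following question.

\begin{tcolorbox}[width=\linewidth,colback=white!90!gray,boxrule=0pt]
\textbf{Question:} Does the $(\frac12-\epsilon)$-approximation with $\mathrm{poly}(\log n,\log k,1/\epsilon)$ amortized queries have a short and elementary proof?
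\end{tcolorbox}

We give such a proof of the main theorem of~\cite{BBGHJM23}. It uses no outside result and no concentration inequality. It also gives slightly more, since our query bound holds for every outcome of the random choices (Theorem~\ref{thm:main}).

\subsection{Preliminaries}
\textbf{Submodular functions.}
We write $f(e)$ for $f(\{e\})$, and $f(e\mid A)=f(A\cup\{e\})-f(A)$ for the \emph{gain} of $e$ with respect to $A$. For a monotone submodular $f$,
\[
f(e\mid A)\ge f(e\mid B)\ge0 \quad\text{if } A\subseteq B,
\qquad\text{and}\qquad
f(O)\le f(A)+\sum_{e\in O}f(e\mid A) \quad\text{for all } A,O.
\]
We assume $f(\emptyset)=0$. Otherwise subtract $f(\emptyset)$ from $f$; adding it back only improves the approximation factor.

\textbf{Oracle access.}
As in~\cite{BBGHJM23}, a query returns $f(A)$ for any $A\subseteq V$, even if $A$ contains deleted elements, and the cost of an algorithm is its number of queries.

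\textbf{Dynamic model.}
Starting from the empty set, each update inserts or deletes one element. The elements currently present are called \emph{live}. The stream of updates is fixed in advance, independently of the algorithm's random bits. We let $n$ be the largest number of simultaneously live elements, and $\opt$ the current maximum of $f$ over sets of at most $k$ live elements.

\textbf{Notation.}
The indicator of an event $A$ is $\ind{A}$. Following~\cite{BBGHJM23}, for $\theta>0$ we put
\[
\Filter(X,G,\theta)=
\begin{cases}
\{e\in X: f(e\mid G)\ge\theta\} & \text{if } |G|<k,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
This set is disjoint from $G$, and \emph{it can only shrink when $G$ grows or $X$ shrinks}. Testing one element for membership takes at most two queries.

\section{Polylogarithmic algorithm}
\subsection{Prior work}
Three features account for most of the length of the proof in~\cite{BBGHJM23}.

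\paragraph{First: Estimated sample sizes.}
Elements are added in batches whose size is estimated by repeated trials, and a batch is valuable only in expectation. The analysis must track failures of the estimator. It also needs a relaxation function and a backward induction to treat full and non-full solutions together.

\paragraph{Second: Random rebuilding times.}
A level is rebuilt when enough updates have hit certain random sets. An induction over the stream is therefore needed to show that the stored samples remain uniform, and a conditional charging argument is needed to pay for the rebuilds.

\paragraph{Third: A random number of levels.}
A level makes progress only in expectation, so the depth of the structure is bounded through a potential function.

The corrected algorithm of~\cite{LMNTZ20} checks the gain of each element it adds, and so its approximation guarantee holds with certainty, which ours does not. But it stops sampling by a statistical test and rebuilds when enough of its own samples have been deleted, and the difficulty moves into its expected query bound. Later papers adapt the framework of~\cite{BBGHJM23} to submodular cover~\cite{BGHJM24}, where the potential function is avoided, and to matroids~\cite{BGHJM26}.

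\subsection{Overview of our algorithm}
\paragraph{Offline algorithm.}
Fix a threshold $\tau\approx\opt/2k$ and a number $m$. We go through thresholds $\theta$ that halve down to $\tau$. While more than $m$ elements have gain at least $\theta$, we add a random one of them to the solution. When at most $m$ are left, we set them aside and move to the next threshold.

\paragraph{Dynamic algorithm.}
Level $\ell$ runs this routine once every $2^\ell$ updates, with $m$ of order $2^\ell/\epsilon$. It extends the solution of level $\ell+1$ using the elements that level set aside and the elements inserted since. Level $0$ has $m=0$ and leaves nothing undecided.

\subsection{Overview of techniques}
\paragraph{Approximation factor.}
If deletions from the solution are ignored, the usual threshold argument applies in every execution. Each element of the solution was drawn from a set of nearly equal gains that is much larger than the number of updates made since. Hence deletions remove an $O(\epsilon)$ fraction of the value in expectation. The rebuilding times are fixed, so looking back at the last rebuild introduces no bias.

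\paragraph{Query complexity.}
The input of level $\ell$ always has $O(2^\ell\epsilon^{-1}\log(2k))$ elements, and the offline routine can be executed with nearly linear cost. It remains to sum over the levels.

\textbf{Comparison with prior work.}
The ingredients have earlier sources. The offline routine is essentially the deletion-robust sampling of~\cite{KZK18}. Levels of geometrically decreasing size, each with descending thresholds, are used in~\cite{LMNTZ20}, and the schedule is the binary counter of Bentley and Saxe~\cite{BS80}. Cutting a random sequence at the point where few candidates survive is the adaptive sequencing technique of Balkanski, Rubinstein and Singer~\cite{BRS19}; Breuer, Balkanski and Singer~\cite{BBS20} locate the cut by binary search. The threshold argument and the parallel guesses of $\opt$ follow~\cite{BMKK14,LMNTZ20,BBGHJM23}.

The closest structure is that of D\"utting, Fusco, Lattanzi, Norouzi-Fard, Svensson and Zadimoghaddam~\cite{DFLNSZ26}. They chain deletion-robust routines on a schedule that does not depend on the solution, and they analyze a given time through the last rebuild of each level. Their goal is to limit changes to the solution, rather than queries. Our contribution is to observe that the loop of~\cite{KZK18} can be run \emph{exactly} with nearly linear cost, and that a fixed schedule then yields the polylogarithmic theorem directly.

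\section{Proposed algorithm}
Let $0<\epsilon<\frac12$, and set
\[
\delta=\epsilon/2,\qquad J=\lceil\log_2(4k)\rceil,\qquad m_\ell=(2^\ell-1)/\delta\quad(\ell=0,1,2,\dots).
\]
We first describe one \emph{run}, which has a fixed threshold $\tau>0$. The run \emph{accepts} an element $v$ if
\begin{equation}\label{eq:window}
\tau\le f(v)<2^J\tau,
\end{equation}
and it ignores all updates to other elements. Its clock $t$ counts only the updates to accepted elements, and $V_t$ denotes the set of live accepted elements at time $t$. The sets $V_t$ depend only on the stream, so they are not random.

\subsection{Offline algorithm}
Algorithm~\ref{alg:peel} takes a partial solution $G$, a set $X$ of accepted elements and a number $m\ge0$. It returns an extended solution and a set $R$ of postponed elements. The arguments are passed by value, and every draw uses fresh randomness.

\begin{algorithm}[ht]
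\caption{Offline algorithm}\label{alg:peel}
\begin{algorithmic}[1]
\Function{Peel}{$G,X,m$}
  \State $R\gets\emptyset$
  \For{$\theta=2^{J-1}\tau,\ 2^{J-2}\tau,\ \dots,\ \tau$}
    \While{$|\Filter(X,G,\theta)|>m$}
      \State draw a uniformly random element of $\Filter(X,G,\theta)$ and add it to $G$
    \EndWhile
    \State move the elements of $\Filter(X,G,\theta)$ from $X$ to $R$\label{line:move}
  \EndFor
  \State \Return $(G,R)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Insertion and deletion}
Each level $\ell\ge0$ holds a pair $(G_\ell,R_\ell)$, initially $(\emptyset,\emptyset)$. Algorithm~\ref{alg:update} handles both kinds of update. A level with $2^\ell>t$ has never been rebuilt and holds $(\emptyset,V_t)$, so one stored copy represents all such levels. Deleted elements stay in $G_\ell$ and are dropped only from the output.

\begin{algorithm}[ht]
\caption{Insertion or deletion of an accepted element}\label{alg:update}
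\begin{algorithmic}[1]
\Procedure{Update}{$v$}
  \State $t\gets t+1$
  \State if $v$ is inserted, add it to every $R_\ell$; if it is deleted, remove it from every $R_\ell$\label{line:edit}
  \For{each $\ell\ge0$ such that $2^\ell$ divides $t$, in decreasing order}
    \State $(G_\ell,R_\ell)\gets\Peel(G_{\ell+1},R_{\ell+1},m_\ell)$\Comment{rebuild level $\ell$}
  \EndFor
  \State set the output of the run to $G_0\cap V_t$, and query and store its value
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Choice of sample size}\label{sec:scan}
Recomputing \Filter{} after every draw would be too expensive. We execute each while loop of \Peel{} as follows.
\begin{enumerate}
\item Scan $X$ in a fresh uniformly random order. Add the scanned element to $G$ if it belongs to $\Filter(X,G,\theta)$ for the current $G$. Let $G^0\subset G^1\subset\dots\subset G^q$ be the successive values of $G$.
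\item Find by binary search the least $j$ with $|\Filter(X,G^j,\theta)|\le m$, and reset $G$ to $G^j$.
\end{enumerate}
Lemma~\ref{lem:scan} shows that this has exactly the distribution of the loop. We may therefore analyze the solution using Algorithm~\ref{alg:peel} as written.

\subsection{Unknown OPT}
There is one run for each threshold $\tau=(1+\delta)^p$, $p\in\mathbb Z$. A run is created when it first accepts an element; until then its output is empty. On an update to $v$, we query $f(v)$ and pass the update to the runs that accept $v$. We then report the output with the largest stored value.

\section{Theoretical analysis}
Our main result contains Theorem~1 of~\cite{BBGHJM23}.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<\frac12$, the algorithm maintains a set of at most $k$ live elements whose expected value after each update is at least $(\frac12-\epsilon)\opt$. For every $T$ and every outcome of its random choices, it makes
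\[
O\big(T\,\epsilon^{-2}\log^4(2k)\log(2n)\big)
\]
queries during the first $T$ updates. It does not need to know $n$, $T$ or $\opt$.
\end{theorem}

We derive it from two statements about a single run, proved in Sections~\ref{sec:approx} and~\ref{sec:query}.

\begin{theorem}\label{thm:approx}
At any point of the stream where $2k\tau\le\opt<4k\tau$, the output of the run with threshold $\tau$ has expected value at least $(1-2\delta)k\tau$.
\end{theorem}

\begin{theorem}\label{thm:query}
In every execution, a run makes $O(t\,\delta^{-1}J^3\log(2n))$ queries up to its time $t$.
\end{theorem}

\section{Proofs}
For a time $t$ of a run, let $t_\ell=2^\ell\lfloor t/2^\ell\rfloor$. This is the time of the last rebuild of level $\ell$, or $0$ if there has been none. Note that $t-t_\ell\le2^\ell-1$.

\subsection{Invariants}
\begin{lemma}\label{lem:peel}
Let $|G|\le k$, let $X$ consist of accepted elements, and let $(G',R)=\Peel(G,X,m)$.
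\begin{enumerate}[(a)]
\item We have $G\subseteq G'$, $|G'|\le k$, $R\subseteq X$, $|R|\le Jm$ and $\Filter(X\setminus R,G',\tau)=\emptyset$.
\item Every draw is uniform over a set of more than $m$ elements of $X$ whose current gains all lie in $[\theta,2\theta)$, where $\theta\ge\tau$ is the current threshold.
\end{enumerate}
\end{lemma}
\begin{proof}
Draws occur only while the solution has fewer than $k$ elements. Line~\ref{line:move} is executed $J$ times and moves at most $m$ elements each time. After it is executed for $\theta$, the set $\Filter(X,G,\theta)$ of the current $X$ and $G$ is empty, and it stays empty because $X$ shrinks and $G$ grows. Taking $\theta=\tau$ completes (a). For the same reason, all gains are below $2\theta$ at a draw with threshold $\theta$; for the first threshold this follows instead from~\eqref{eq:window}. This proves (b).
\end{proof}

\begin{lemma}\label{lem:inv}
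At the end of every update, each level $\ell$ satisfies
\begin{enumerate}[(a)]
\item $|G_\ell|\le k$ and $f(G_\ell)\ge\tau|G_\ell|$;
\item $R_\ell\subseteq V_t$ and $\Filter(V_t\setminus R_\ell,G_\ell,\tau)=\emptyset$;
\item $|R_\ell|\le Jm_\ell+2^\ell-1$. In particular, $R_0=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Properties (a) and (b) hold initially. Line~\ref{line:edit} of Algorithm~\ref{alg:update} preserves them, since it changes no $G_\ell$, keeps $R_\ell\subseteq V_t$, and adds nothing to $V_t\setminus R_\ell$.

Now consider a rebuild of level $\ell$. By Lemma~\ref{lem:peel}, it inherits (a) and $R_\ell\subseteq V_t$ from level $\ell+1$, as each new element has gain at least $\tau$. An element of $V_t\setminus R_\ell$ lies in $V_t\setminus R_{\ell+1}$ or in $R_{\ell+1}\setminus R_\ell$. In the first case it fails the filter by (b) for level $\ell+1$, because $G_{\ell+1}\subseteq G_\ell$. In the second case it fails by Lemma~\ref{lem:peel}(a).

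For (c), the set $R_\ell$ had at most $Jm_\ell$ elements at time $t_\ell$ and has gained at most $t-t_\ell$ since.
\end{proof}

\subsection{Properties of the random scan}
\begin{lemma}\label{lem:scan}
The procedure of Section~\ref{sec:scan} adds a sequence of elements with the same distribution as the while loop of \Peel{}. With this procedure, $\Peel(G,X,m)$ makes $O(J^2|X|)$ queries in every execution.
\end{lemma}
\begin{proof}
Write $C_j=\Filter(X,G^j,\theta)$, so that $C_0\supseteq C_1\supseteq\dots\supseteq C_q$. Once an element has been scanned, it is outside the current filter for good: either it failed the test or it joined $G$. Thus $C_q=\emptyset$, and at the moment $G^j$ is formed, all of $C_j$ is still unscanned.

Given the scan up to that moment, the unscanned elements are in uniformly random order. If $C_j\ne\emptyset$, the next element added is the first member of $C_j$ in this order, so it is uniform over $C_j$. Hence the scan is distributed as the while loop with $m=0$. Cutting it at the least $j$ with $|C_j|\le m$ gives the loop with parameter $m$.

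The sizes $|C_j|$ are non-increasing and $q\le k$, so binary search finds this $j$ with at most $\lceil\log_2(k+1)\rceil\le J$ evaluations of \Filter{}. The scan, each evaluation, and line~\ref{line:move} cost at most $2|X|$ queries apiece. There are $J$ thresholds, for a total of at most $2J(J+2)|X|$ queries.
\end{proof}

\subsection{Approximation guarantee}\label{sec:approx}
The next lemma bounds the value lost to deletions.

\begin{lemma}\label{lem:robust}
At every time $t\ge1$ of a run, $\E[f(G_0\cap V_t)]\ge(1-2\delta)\,\E[f(G_0)]$.
\end{lemma}
\begin{proof}
Let $L=\lfloor\log_2t\rfloor$. We have $G_{L+1}=\emptyset$ and $t_L\le\dots\le t_0=t$, and rebuilds at the same time are done from higher levels to lower ones. So the last rebuild of each level $\ell\le L$ started from the present value of $G_{\ell+1}$. Therefore $G_0$ was built from $\emptyset$ by the $L+1$ calls to \Peel{} at level $\ell$ and time $t_\ell$, for $\ell=L,\dots,0$. Which calls these are depends only on $t$.

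Let $s_1,\dots,s_r$ be the elements drawn in these calls, in order, so that $r\le k$. Define
\[
g_i=f(s_i\mid\{s_1,\dots,s_{i-1}\}),\qquad d_i=g_i\cdot\ind{s_i\notin V_t}
\]
for $i\le r$, and put $g_i=d_i=0$ for $r<i\le k$. Removing earlier elements can only increase the gain of $s_i$, so
\begin{equation}\label{eq:sum}
f(G_0)=\sum_{i=1}^k g_i
\qquad\text{and}\qquad
f(G_0\cap V_t)\ge\sum_{i=1}^k(g_i-d_i).
\end{equation}

Fix $i\le k$. Let $H$ be any history of the execution that ends just before the $i$th of these draws. It determines the level $\ell$, the threshold $\theta$, and the set $C$ from which $s_i$ is about to be drawn uniformly. By Lemmas~\ref{lem:peel}(b) and~\ref{lem:inv}(b), we have $C\subseteq V_{t_\ell}$, $|C|>m_\ell$ and $\theta\le g_i<2\theta$. The set $V_t$ is not random, and
\[
|C\setminus V_t|\le t-t_\ell\le 2^\ell-1=\delta m_\ell\le\delta|C|.
\]
Consequently
\[
\E[d_i\mid H]\le2\theta\delta\le2\delta\,\E[g_i\mid H].
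\]
If there is no $i$th draw, then $d_i=g_i=0$. Averaging gives $\E[d_i]\le2\delta\,\E[g_i]$, and the lemma follows from~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Every live element has $f(e)\le\opt<4k\tau\le2^J\tau$, so it either lies in $V_t$ or has $f(e)<\tau$. Since $\opt\ge2k\tau$, some live element is accepted, and thus $t\ge1$. By Lemma~\ref{lem:robust}, it suffices to show that $f(G_0)\ge k\tau$ in every execution.

If $|G_0|=k$, this is Lemma~\ref{lem:inv}(a). Otherwise, Lemma~\ref{lem:inv}(b) with $R_0=\emptyset$ gives $f(e\mid G_0)<\tau$ for all $e\in V_t$. The remaining live elements satisfy $f(e\mid G_0)\le f(e)<\tau$ as well. For an optimal set $O$ we obtain
\[
2k\tau\le f(O)\le f(G_0)+\sum_{e\in O}f(e\mid G_0)\le f(G_0)+k\tau.\qedhere
\]
\end{proof}

\subsection{Query complexity}\label{sec:query}
\begin{proof}[Proof of Theorem~\ref{thm:query}]
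When level $\ell$ is rebuilt, level $\ell+1$ already has its final state for the current update. By Lemma~\ref{lem:inv}, the input of the rebuild has size
\[
|R_{\ell+1}|\le\min\{n,\ Jm_{\ell+1}+2^{\ell+1}\}\le\min\{n,\ 4J2^\ell/\delta\}.
\]
Up to time $t$, level $\ell$ is rebuilt at most $t/2^\ell$ times. By Lemma~\ref{lem:scan}, all rebuilds together cost
\[
O(J^2t)\sum_{\ell\ge0}\min\Big\{\frac n{2^\ell},\ \frac{4J}\delta\Big\}
\le O(J^2t)\Big(\frac{4J}\delta\lceil\log_2n\rceil+2\Big)
\]
queries. Here we used the second bound for $\ell<\lceil\log_2n\rceil$ and summed a geometric series for the other levels. Evaluating the outputs takes $t$ more queries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The output of a run has at most $k$ elements by Lemma~\ref{lem:inv}(a). It is always live, and its stored value is current, because the run receives every update to an element it accepts.

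Fix a point of the stream. If $\opt=0$, there is nothing to prove. Otherwise one of the thresholds $\tau=(1+\delta)^p$, determined by the stream alone, satisfies $2k\tau\le\opt<2k(1+\delta)\tau$. The reported set is at least as good as the output of this run. By Theorem~\ref{thm:approx}, its expected value is at least
\[
(1-2\delta)k\tau\ \ge\ \frac{1-2\delta}{2(1+\delta)}\,\opt\ \ge\ \frac{1-3\delta}{2}\,\opt\ \ge\ \Big(\frac12-\epsilon\Big)\opt .
\]

By~\eqref{eq:window}, an element is accepted by at most $1+J/\log_2(1+\delta)=O(J/\delta)$ runs. After $T$ updates, the clocks of all runs therefore add up to $O(TJ/\delta)$. By Theorem~\ref{thm:query}, the runs make $O(T\delta^{-2}J^4\log(2n))$ queries in total, and routing the updates takes $T$ more. Since $\delta=\epsilon/2$ and $J=O(\log(2k))$, this is the stated bound.\qed

\end{document}
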